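\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\kcal}{\mathcal K}
\newcommand{\pcal}{\mathcal P}
\newcommand{\rcal}{\mathcal R}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[$\Delta$-spaces and nonlinear mappings of $C_p$-spaces]{Being distinguished is a topological property of spaces $C_p(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\c akol and Leiderman proved that the locally convex space $C_p(X)$ is distinguished exactly when $X$ is a $\Delta$-space, and that this property passes from $X$ to $Y$ if $C_p(Y)$ is a continuous linear image of $C_p(X)$. Leiderman and Valov obtained the same conclusion for uniform homeomorphisms.

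We prove that an arbitrary homeomorphism suffices: if $X$ is a $\Delta$-space and $C_p(Y)$ is homeomorphic to $C_p(X)$, or only to a retract of $C_p(X)$, then $Y$ is a $\Delta$-space.

We also solve the problem of K\c akol and Leiderman on uniformly continuous surjections. All spaces $u$-dominated by $X$ are $\Delta$-spaces if and only if $X$ is a pseudocompact $\Delta$-space. The positive part follows from a theorem which contains both earlier results.

Finally, open continuous surjections of $C_p$-spaces preserve the property that all finite powers of the underlying space are $\Delta$-spaces. An example in ZFC shows that they do not preserve the class of $\Delta$-spaces itself.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
All spaces in this paper are Tychonoff. The space $C(X)$ of continuous real-valued functions on $X$ is denoted by $C_p(X)$ when it carries the pointwise topology.

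\begin{definition}[\cite{KL1}, \cite{Knight}]
A space $X$ is a $\Delta$-space if, whenever $D_0\supset D_1\supset\dots$ are subsets of $X$ with $\bigcap_n D_n=\emptyset$, there are open sets $V_0\supset V_1\supset\dots$ such that $D_n\subset V_n$ for all $n$ and $\bigcap_n V_n=\emptyset$.
\end{definition}

In this case we write $X\in\Delta$. Countable spaces and discrete spaces belong to $\Delta$, and $[0,1]$ does not. Every \emph{$Q$-space}, that is, a space all of whose subsets are $F_\sigma$, is a $\Delta$-space. The notion comes from the study of special sets of reals \cite{Reed}. Its role in functional analysis is explained by the next result. Recall that a locally convex space is \emph{distinguished} if its strong dual is barrelled.

\begin{theorem}[\cite{KL1}]\label{th:KL1}
The space $C_p(X)$ is distinguished if and only if $X\in\Delta$.
\end{theorem}

A space $Y$ is \emph{$l$-dominated} (\emph{$u$-dominated}) by $X$ if there is a continuous linear (respectively, uniformly continuous) surjection of $C_p(X)$ onto $C_p(Y)$. Our starting point is the following theorem of J. K\c akol and A. Leiderman.

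\begin{theorem}[{\cite[Theorem 3.1]{KL2}}]\label{th:KL2}
If $X\in\Delta$ and $Y$ is $l$-dominated by $X$, then $Y\in\Delta$.
\end{theorem}

They noted that continuity of the surjection alone is not enough, and asked whether $l$-dominance can be replaced by $u$-dominance \cite[Remark 3.12, Problem 3.13]{KL2}. The strongest nonlinear result known to us is due to A. Leiderman and V. Valov.

\begin{theorem}[{\cite[Theorem 4.6]{LV}}]\label{th:LV}
If $X\in\Delta$ and $C_p(X)$ is uniformly homeomorphic to $C_p(Y)$, then $Y\in\Delta$.
\end{theorem}

The proof in \cite{LV}, like the first proof in \cite{KL2}, extends the given mapping to a surjection of $\R^X$ onto $\R^Y$. Such an extension is not available for uniformly continuous surjections \cite[Remark 4.7]{LV}, and a homeomorphism need not extend to $\R^X$ at all. We study the question: \emph{Which nonlinear mappings of $C_p$-spaces preserve the class $\Delta$?}

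Section \ref{Control} contains a criterion from which all our positive results are derived. It uses finite sets that control the value of a mapping at a point. Such sets were applied to homeomorphisms and open mappings of function spaces by W. Marciszewski \cite{Mar}, O. Okunev \cite{Okunev} and M. Krupski \cite{Krupski}, and to uniformly continuous mappings by S. Gul'ko \cite{Gulko}.

In Section \ref{Homeo} we prove the main result, Theorem \ref{th:main}. The class $\Delta$ is preserved by every continuous surjection $C_p(X)\to C_p(Y)$ which has a right inverse continuous at one point. In particular, the uniformity assumption in Theorem \ref{th:LV} can be removed altogether. Thus the topology of $C_p(X)$ alone decides whether $C_p(X)$ is distinguished.

Section \ref{Uniform} answers \cite[Problem 3.13]{KL2}. The answer is negative in general, and we determine exactly the spaces $X$ for which it is positive: they are the pseudocompact $\Delta$-spaces (Theorem \ref{th:u}). The positive part comes from Theorem \ref{th:cube}, of which Theorems \ref{th:KL2} and \ref{th:LV} are special cases.

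Section \ref{Open} deals with open continuous surjections. If all finite powers of $X$ are in $\Delta$, the conclusion still holds (Theorem \ref{th:open}). For a general $\Delta$-space $X$ it fails, in ZFC (Theorem \ref{th:example}). So the right inverse in the main theorem cannot be traded for openness.

We will use the following fact.

\begin{proposition}[{\cite[Proposition 2.2]{KL2}}]\label{prop:union}
A space which is covered by countably many closed $\Delta$-subspaces is a $\Delta$-space.
\end{proposition}

It is immediate from the definition that $\Delta$ is closed under topological sums, that a space covered by finitely many open $\Delta$-subspaces is in $\Delta$, and that $X\in\Delta$ if $X\setminus\{x\}\in\Delta$ for some $x$. We often use without mention that a real function on a finite subset of a space has a bounded continuous extension. The supremum norm is denoted by $\|\cdot\|$. For undefined notions see \cite{Engelking}. Statements of \cite{KL2} are numbered as in its arXiv version.

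\section{Controlling sets and $\Delta$-spaces}\label{Control}
Throughout this section we fix a continuous mapping $T:C_p(X)\to C_p(Y)$, a nonempty set $B\subset C_p(X)$ and a number $\varepsilon>0$. For $y\in Y$ and $m\geq1$, let $\kcal_m(y)$ be the family of all sets $K\subset X$ such that $|K|\leq m$ and
$$|T(f+h)(y)-T(f)(y)|\leq\varepsilon$$
whenever $f\in B$, $h\in C(X)$ and $|h(x)|<1/m$ for all $x\in K$. Put
$$Y_m=\{y\in Y:\kcal_m(y)\neq\emptyset\}.$$
We have $Y=\bigcup_m Y_m$ in the two cases needed below: when $B=\{0\}$, and when $B=C_p(X)$ and $T$ is uniformly continuous.

The proof of the next lemma takes limits in $\beta X$ and then discards the points of the remainder. This device is borrowed from \cite{Okunev} and \cite{Krupski}.

\begin{lemma}\label{lem:open}
Let $m,d\geq1$ and let $U$ be an open subset of $X^d$. Then the set
$$V_m(U)=\{y\in Y: K^d\cap U\neq\emptyset \text{ for every } K\in\kcal_m(y)\}$$
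is open in $Y$. In particular, $Y_m=Y\setminus V_m(\emptyset)$ is closed.
\end{lemma}
\begin{proof}
Let $y$ lie in the closure of $A=Y\setminus V_m(U)$, and take an ultrafilter on $A$ converging to $y$. The words ``almost all'' and all limits in $z$ refer to this ultrafilter. For $z\in A$ choose $K_z\in\kcal_m(z)$ with $K_z^d\cap U=\emptyset$. There is $j\leq m$ such that for almost all $z$ we can write $K_z=\{x_1(z),\dots,x_j(z)\}$. Let $p_i=\lim_z x_i(z)\in\beta X$, and put
$$K=\{p_1,\dots,p_j\}\cap X.$$
Each point of $K^d$ is a limit of points of the sets $K_z^d$, so $K^d\cap U=\emptyset$. It remains to check that $K\in\kcal_m(y)$, for then $y\in A$.

Let $f\in B$, and let $h\in C(X)$ satisfy $|h|<1/m$ on $K$. For every finite $F$ with $K\subset F\subset X$ choose $u_F\in C(\beta X)$ which agrees with $h$ on $F$ and vanishes at those $p_i$ that are not in $X$. Let $h_F$ be its restriction to $X$. Since $|u_F(p_i)|<1/m$ for every $i$, we have $|h_F|<1/m$ on $K_z$ for almost all $z$. For these $z$,
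$$|T(f+h_F)(z)-T(f)(z)|\leq\varepsilon .$$
Both $T(f+h_F)$ and $T(f)$ are continuous on $Y$, so the same inequality holds at $y$. The net $(h_F)$ converges to $h$ in $C_p(X)$ and $T$ is continuous. Hence $|T(f+h)(y)-T(f)(y)|\leq\varepsilon$.
\end{proof}

For a set-valued mapping $L$ and a subset $A$ of its domain, write $L(A)=\bigcup_{a\in A}L(a)$.

\begin{proposition}\label{prop:criterion}
Assume that $Y=\bigcup_mY_m$. Assume also that for every $m$ there are $d=d(m)\geq1$ and a mapping $L_m$ from $X^d$ to the finite subsets of $Y$ such that
\begin{equation}\tag{$*$}
y\in L_m(K^d)\quad\text{whenever } y\in Y \text{ and } K\in\kcal_m(y).
\end{equation}
\begin{enumerate}
\item[{\rm (1)}] If $X^{d(m)}\in\Delta$ for all $m$, then $Y\in\Delta$.
\item[{\rm (2)}] If $d(m)=1$ for all $m$, $X$ is a $Q$-space and $Y$ is metrizable, then $Y$ is a $Q$-space.
\end{enumerate}
\end{proposition}
\begin{proof}
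(1) By Lemma \ref{lem:open} and Proposition \ref{prop:union}, it is enough to show that each $Y_m$ is a $\Delta$-space. Let $(D_n)$ be a decreasing sequence of subsets of $Y_m$ with empty intersection. The sets
$$E_n=\{x\in X^d: L_m(x)\cap D_n\neq\emptyset\}$$
decrease. Their intersection is empty because $L_m$ has finite values. Choose decreasing open sets $U_n\supset E_n$ in $X^d$ with empty intersection, and put $V_n=V_m(U_n)\cap Y_m$. These sets decrease and are open in $Y_m$.

If $y\in D_n$, then by $(*)$ the set $K^d$ meets $E_n$ for every $K\in\kcal_m(y)$. Thus $D_n\subset V_n$. Finally, given $y\in Y_m$, fix $K\in\kcal_m(y)$. The finite set $K^d$ misses some $U_n$, and then $y\notin V_n$.

(2) Let $A\subset Y$, and let $\mathcal C$ consist of the closures of the members of a $\sigma$-locally finite base of $Y$. For $m\geq 1$ and $C\in\mathcal C$ put
\begin{align*}
E(m,C)&=\{x\in X: L_m(x)\cap C\subset A\},\\
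A(m,C)&=\{y\in C: K\subset E(m,C)\text{ for some }K\in\kcal_m(y)\}.
\end{align*}
By $(*)$, $A(m,C)\subset A$. Write $E(m,C)$ as an increasing union of closed sets $F_n$. Then $A(m,C)=\bigcup_n\big(C\setminus V_m(X\setminus F_n)\big)$ is an $F_\sigma$-set.

Given $y\in A$, choose $m$ and $K\in\kcal_m(y)$, and then $C\in\mathcal C$ with $C\cap L_m(K)=\{y\}$. Then $K\subset E(m,C)$, so $y\in A(m,C)$. Thus $A$ is the union of a $\sigma$-locally finite family of $F_\sigma$-sets, and therefore it is $F_\sigma$.
\end{proof}

\section{Homeomorphisms and retractions of spaces $C_p(X)$}\label{Homeo}

\begin{theorem}\label{th:main}
Let $T:C_p(X)\to C_p(Y)$ be a continuous surjection. Assume that there is a mapping $S:C_p(Y)\to C_p(X)$, continuous at some point, such that $T\circ S$ is the identity. If $X\in\Delta$, then $Y\in\Delta$. More generally, for each $k\geq1$, if $X^k\in\Delta$, then $Y^k\in\Delta$.
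\end{theorem}
\begin{proof}
After translations in both spaces we may assume that $S$ is continuous at $0$ and $S(0)=0$. Then $T(0)=0$. Define a continuous mapping $T_k:C_p(X)\to C_p(Y^k)$ by
\begin{equation}\label{eq:Tk}
T_k(f)(y_1,\dots,y_k)=\max_{i\leq k}|T(f)(y_i)|.
\end{equation}
We apply Proposition \ref{prop:criterion} to $T_k$, with $B=\{0\}$, $\varepsilon=1$ and $d(m)=k$.

Fix $m$. By the continuity of $S$ at $0$, for every $x\in X$ there is a finite set $N(x)\subset Y$ such that $|S(g)(x)|<1/m$ for each $g\in C(Y)$ vanishing on $N(x)$. Put
$$L_m(x_1,\dots,x_k)=N(x_1)\times\dots\times N(x_k).$$
Let $y=(y_1,\dots,y_k)$ and $K\in\kcal_m(y)$. Suppose that $y_i\notin N(K)$ for some $i$. Choose $g\in C(Y)$ which vanishes on the finite set $N(K)$ and has $g(y_i)=2$. The function $h=S(g)$ satisfies $|h|<1/m$ on $K$, while $T_k(h)(y)\geq|g(y_i)|=2$. This contradicts $K\in\kcal_m(y)$. Hence $y\in N(K)^k=L_m(K^k)$, and $(*)$ holds.
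\end{proof}

Together with Theorem \ref{th:KL1} this gives the statement in the title.

\begin{corollary}\label{cor:t}
Let $C_p(Y)$ be homeomorphic to $C_p(X)$, or to a retract of $C_p(X)$. If $X\in\Delta$, then $Y\in\Delta$. Equivalently, if $C_p(X)$ is distinguished, then so is $C_p(Y)$.
\end{corollary}

For $k=1$ the proof above also verifies the hypothesis of Proposition \ref{prop:criterion}(2). We obtain a nonlinear counterpart of \cite[Corollary 3.5]{KL2}.

\begin{corollary}\label{cor:Q}
Let $X$ be a $Q$-space and let $Y$ be metrizable. If $C_p(Y)$ is homeomorphic to a retract of $C_p(X)$, then $Y$ is a $Q$-space. In particular, if $X,Y\subset\R$ and $C_p(X)$ is homeomorphic to $C_p(Y)$, then $X$ is a $Q$-set if and only if $Y$ is.
\end{corollary}

\section{$\Delta$-spaces and the relation of $u$-dominance}\label{Uniform}

\begin{theorem}\label{th:u}
The following properties of a space $X$ are equivalent.
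\begin{enumerate}
\item[{\rm (1)}] Every space $u$-dominated by $X$ is a $\Delta$-space.
\item[{\rm (2)}] $X\in\Delta$, and $[0,1]$ is not $u$-dominated by $X$.
\item[{\rm (3)}] $X$ is a pseudocompact $\Delta$-space.
\end{enumerate}
\end{theorem}

We prepare the proof with two results. Every uniformly continuous mapping $T:C_p(X)\to C_p(Y)$ has a unique uniformly continuous extension $\widehat T:\R^X\to\R^Y$ \cite[Theorem 8.3.10]{Engelking}. By a \emph{cube} in $\R^Y$ we mean a set $g_0+[-r,r]^Y$, where $g_0\in\R^Y$ and $r>0$.

\begin{theorem}\label{th:cube}
Let $T:C_p(X)\to C_p(Y)$ be uniformly continuous. Assume that $\widehat T(C)$ contains a cube for some compact set $C\subset\R^X$. If $X\in\Delta$, then $Y\in\Delta$.
\end{theorem}

The proof uses M. Hall's theorem \cite{Hall}: an indexed family of finite sets has an injective choice function provided that, for every $n$, the sets with any $n$ distinct indices together contain at least $n$ points. Step 1 is the intersection property of supports from \cite{Gulko}. The counting in Step 2 is a quantitative relative of a compactness argument in \cite[Section 4]{GKM}.

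\begin{proof}
Let $g_0+[-r,r]^Y\subset\widehat T(C)$. We apply Proposition \ref{prop:criterion} with $B=C_p(X)$, $\varepsilon=r/2$ and $d(m)=1$. Fix $m$, and for each $y\in Y_m$ fix $K_y\in\kcal_m(y)$. Put
$$\pcal=\{(y,K\cap K_y): y\in Y_m,\ K\in\kcal_m(y)\}.$$
Each $y$ occurs in at most $2^m$ of these pairs.

\emph{Step 1. If $(y,M)\in\pcal$, $f,f'\in\R^X$ and $|f-f'|<1/m$ on $M$, then $|\widehat T(f)(y)-\widehat T(f')(y)|\leq r$.}

By density we may assume that $f,f'\in C(X)$. Let $M=K\cap K_y$ with $K\in\kcal_m(y)$. Choose $u\in C(X)$ equal to $f$ on $K$ and to $f'$ on $K_y\setminus K$. Then $u-f$ vanishes on $K$, and $|u-f'|<1/m$ on $K_y$. So $T(u)(y)$ is within $r/2$ of both $T(f)(y)$ and $T(f')(y)$.

\emph{Step 2. There is a mapping $s:\pcal\to X$ with finite fibers such that $s(y,M)\in M$ for all $(y,M)\in\pcal$.}

For $x\in X$ choose an integer $c(x)\geq1$ such that the bounded set $\{f(x):f\in C\}$ is covered by $2^{c(x)}$ intervals of length less than $1/m$. Let $\pcal_0\subset\pcal$ be finite. Denote by $A$ the set of the first coordinates of its members, and by $F$ the union of their second coordinates. For each $\sigma\in\{-1,1\}^A$ choose $f_\sigma\in C$ such that
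$$\widehat T(f_\sigma)(y)=g_0(y)+r\sigma(y)\qquad (y\in A).$$
If $\sigma\neq\sigma'$, then $\widehat T(f_\sigma)$ and $\widehat T(f_{\sigma'})$ differ by $2r$ at a point of $A$. By Step 1, $|f_\sigma(x)-f_{\sigma'}(x)|\geq1/m$ for some $x\in F$. Consequently $2^{|A|}\leq\prod_{x\in F}2^{c(x)}$, and so
$$|\pcal_0|\leq2^m|A|\leq\sum_{x\in F}2^mc(x).$$
This is Hall's condition for the finite sets
$$\{(x,i):x\in M,\ 1\leq i\leq 2^mc(x)\},\qquad (y,M)\in\pcal .$$
The first coordinate of an injective choice function is the required mapping $s$.

\emph{Step 3.} Let $L_m(x)$ be the finite set of all $y$ such that $s(y,M)=x$ for some $M$. If $K\in\kcal_m(y)$, then the point $x=s(y,K\cap K_y)$ belongs to $K$, and $y\in L_m(x)$. Thus $(*)$ holds.
\end{proof}

\begin{remark}\label{rem:special}
Theorem \ref{th:cube} contains Theorems \ref{th:KL2} and \ref{th:LV}. Its hypothesis holds whenever $\widehat T$ has a continuous right inverse $S$, since we can take $C=S([-1,1]^Y)$. If $T$ is a uniform homeomorphism, then $\widehat T$ is a homeomorphism. If $T$ is linear with dense range, then its adjoint is an injective linear mapping between the vector spaces with Hamel bases $Y$ and $X$. The transpose of any linear left inverse of the adjoint is a continuous right inverse of $\widehat T$.

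The hypothesis also holds if the unit ball of $C(Y)$ is covered by the image of a pointwise bounded subset of $C(X)$, as happens for the $c$-good mappings considered in \cite{GKM}. In all these cases Proposition \ref{prop:criterion}(2) applies as well: a metrizable $Y$ is a $Q$-space if $X$ is.
\end{remark}

\begin{lemma}\label{lem:Banach}
For every separable Banach space $E$ there is a uniformly continuous surjection $G$ of $\R^\omega$ onto $(E,\|\cdot\|)$.
\end{lemma}
\begin{proof}
Put $E_0=E$, and for $k\geq1$ let $E_k$ be the closed ball of radius $2^{-k}$ about $0$. Each $E_k$ is convex and separable. Hence there is a $1$-Lipschitz mapping $\gamma_k:\R\to E_k$ with dense range: follow slowly enough a polygonal line through a dense sequence. Define
$$G(t)=\sum_{k\in\omega}\gamma_k(t_k).$$
For every $n$ we have $\|G(t)-G(t')\|\leq\sum_{k\leq n}|t_k-t_k'|+2^{1-n}$, so $G$ is uniformly continuous. Given $e\in E$, choose $t_0,t_1,\dots$ recursively so that $e-\sum_{k\leq n}\gamma_k(t_k)\in E_{n+1}$ for every $n$. Then $G(t)=e$.
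\end{proof}

\begin{proof}[Proof of Theorem \ref{th:u}]
The implication (1) $\Rightarrow$ (2) is clear, since $[0,1]\notin\Delta$.

(2) $\Rightarrow$ (3). If $X$ is not pseudocompact, it contains a $C$-embedded infinite countable discrete subspace. Restriction to this subspace maps $C_p(X)$ linearly and continuously onto $\R^\omega$. Compose it with the mapping of Lemma \ref{lem:Banach} for $E=C[0,1]$, and then with the identity $C[0,1]\to C_p[0,1]$. We see that $[0,1]$ is $u$-dominated by $X$.

(3) $\Rightarrow$ (1). Let $T:C_p(X)\to C_p(Y)$ be a uniformly continuous surjection, and put $C_n=[-n,n]^X$. Since $X$ is pseudocompact, the compact sets $\widehat T(C_n)$ cover $C(Y)$. Their traces on the Banach space $C^*(Y)$ of bounded continuous functions are norm closed. By the Baire category theorem, some $\widehat T(C_n)$ contains a closed ball of $C^*(Y)$ of positive radius. It then contains the closure of this ball in $\R^Y$, which is a cube. Now Theorem \ref{th:cube} gives $Y\in\Delta$.
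\end{proof}

\begin{corollary}
Every space $u$-dominated by a compact $\Delta$-space is a $\Delta$-space. On the other hand, the countable discrete space $u$-dominates every metrizable compactum.
\end{corollary}

\section{Open mappings of spaces $C_p(X)$}\label{Open}

\begin{theorem}\label{th:open}
Let $T:C_p(X)\to C_p(Y)$ be an open continuous surjection. If all finite powers of $X$ are $\Delta$-spaces, then so are all finite powers of $Y$.
\end{theorem}
\begin{proof}
We may assume that $T(0)=0$. Fix $k$, and apply Proposition \ref{prop:criterion} to the mapping $T_k$ given by \eqref{eq:Tk}, with $B=\{0\}$, $\varepsilon=1$ and $d(m)=m$.

Fix $m$. Since $T$ is open, for every finite $K\subset X$ there is a finite $N(K)\subset Y$ such that each $g\in C(Y)$ vanishing on $N(K)$ equals $T(h)$ for some $h$ with $|h|<1/m$ on $K$. Put $L_m(x_1,\dots,x_m)=N(\{x_1,\dots,x_m\})^k$. Let $y\in Y^k$ and $K\in\kcal_m(y)$. As in the proof of Theorem \ref{th:main}, all coordinates of $y$ lie in $N(K)$. Also $K\neq\emptyset$, because $T$ is onto. Listing $K$ with repetitions as $\{x_1,\dots,x_m\}$, we obtain $(*)$.
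\end{proof}

The assumption on the powers cannot be omitted.

\begin{theorem}\label{th:example}
There exist, in ZFC, spaces $Z\in\Delta$ and $Y\notin\Delta$ and an open continuous surjection of $C_p(Z)$ onto $C_p(Y)$.
\end{theorem}

The space $Y$ will be a square. We first show how a continuous surjection onto $C_p(X^2)$ can be made open.

\begin{lemma}\label{lem:opening}
Let $X$ have a base of clopen sets, and let $\Gamma:C_p(D)\to C_p(X^2)$ be a continuous surjection. Let $Z$ be the topological sum of $X$ and of countably many copies of $D\oplus D\oplus\{0\}$. Then there is an open continuous surjection $T:C_p(Z)\to C_p(X^2)$.
\end{lemma}
\begin{proof}
Write the elements of $C_p(Z)$ as $\xi=(f,(a_k,b_k,t_k)_{k\in\omega})$, where $f\in C_p(X)$, $a_k,b_k\in C_p(D)$ and $t_k\in\R$. Fix a homeomorphism $\sigma:\R\to(0,1)$ and a retraction $\tau:\R\to[-1,1]$. For $y=(x,x')\in X^2$ put
$$\chi_k(f)(y)=\max\{0,\,f(x)-k,\,f(x')-k\},$$
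and define
$$T(\xi)=\sum_{k\in\omega}\chi_k(f)\cdot\Gamma(a_k)+\sum_{k\in\omega}2^{-k}\sigma(t_k)\cdot\big(\tau\circ\Gamma(b_k)\big).$$
The first sum is locally finite as a function of $y$ for fixed $\xi$, and also as a function of $\xi$ for fixed $y$. The second converges uniformly in both variables. So $T$ is a continuous mapping into $C_p(X^2)$.

Let $W$ be a neighbourhood of $\xi$. There are a finite $K\subset X$ and $j\in\omega$ such that $f<j$ on $K$, and $W$ contains every point obtained from $\xi$ by changing only $a_j,b_j,t_j$ and the values of $f$ outside $K$. Put $\eta=2^{-j-1}(1-\sigma(t_j))$. We show that $T(W)$ contains every $g\in C(X^2)$ with $|g-T(\xi)|<\eta$ on $K^2$. This proves that $T$ is open. Taking $W=C_p(Z)$ and $K=\emptyset$, it also proves that $T$ is onto.

Choose a clopen set $O\supset K$ such that $f<j$ on $O$ and $|g-T(\xi)|<\eta$ on $O^2$. Let $e$ equal $g-T(\xi)$ on $O^2$ and $0$ elsewhere. Let $w$ be the $j$-th term of the second sum. Then
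$$\|w+e\|\leq2^{-j}\sigma(t_j)+\eta<2^{-j}.$$
Choose $t'$ with $2^{-j}\sigma(t')\geq\|w+e\|$, and $b'$ with $\Gamma(b')=2^j(w+e)/\sigma(t')$. Let $f'$ equal $f$ on $O$ and $j+1$ on $X\setminus O$. Replace $f,b_j,t_j$ in $\xi$ by $f',b',t'$, and call the resulting point $\xi'$. On $O^2$ we have $T(\xi')=T(\xi)+e=g$.

The function $\chi_j(f')$ is $0$ on $O^2$ and $1$ outside $O^2$. Choose $a'$ with $\Gamma(a')=\Gamma(a_j)+g-T(\xi')$. Replacing $a_j$ by $a'$ in $\xi'$, we get a point of $W$ which is mapped to $g$.
\end{proof}

We now need a $\Delta$-space $X$ such that $X^2\notin\Delta$ and the continuous functions on $X^2$ can be described well enough to produce $\Gamma$. A consistent example of a set of reals in $\Delta$ whose square is not in $\Delta$ was given in \cite{CR}. We use instead a modification of Bing's Example G \cite{Bing}.

Let $P$ be a set of cardinality $\mathfrak c^+$, and put $\Omega=\omega^P$ and $\Pi=2^P\times\omega^\Omega$. We regard the points of $\Pi$ as pairs $(s,\beta)$, where $s\subset P$ and $\beta:\Omega\to\omega$. Let $X_0$ be the set of such pairs with $s$ infinite, and let $X$ be the disjoint union of $P$ and $X_0$. The points of $X_0$ are isolated. A base at $p\in P$ consists of the sets
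\begin{multline*}
U(p,E,F)=\{p\}\cup\{(s,\beta)\in X_0: p\in s,\ s\cap E\subset\{p\},\\
\beta(\varphi)\geq\varphi(p)\text{ for all }\varphi\in F\},
\end{multline*}
where $E\subset P$ and $F\subset\Omega$ are finite.

If $p'\neq p$, then $U(p',\{p\},\emptyset)$ misses $U(p,\emptyset,\emptyset)$. Hence all basic sets are clopen. If $(s,\beta)\in X_0$, $p\in P$ and $p'\in s\setminus\{p\}$, then $(s,\beta)\notin U(p,\{p'\},\emptyset)$. So $X$ is a $T_1$-space with a base of clopen sets. We keep this space $X$ for the rest of the proof.

\begin{lemma}\label{lem:square}
$X\in\Delta$ and $X^2\notin\Delta$.
\end{lemma}
\begin{proof}
Let $(D_n)$ be a decreasing sequence of subsets of $X$ with empty intersection. Define $\varphi\in\Omega$ by $\varphi(p)=\min\{n:p\notin D_n\}$. The open sets
$$V_n=D_n\cup\bigcup\{U(p,\emptyset,\{\varphi\}):p\in D_n\cap P\}$$
decrease. Each point of $V_n\setminus D_n$ is a pair $(s,\beta)$ with $\beta(\varphi)>n$. Hence $\bigcap_nV_n=\emptyset$, and $X\in\Delta$.

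We turn to $X^2$. Since $(\mathfrak c^+)^\omega=\mathfrak c^+$, there is a mapping $q\mapsto\hat q$ of $P$ onto the set of all injective sequences in $P$. The sets
$$D_n=\{(\hat q(k),q):q\in P,\ k\geq n\}$$
decrease and have empty intersection. Let $V_n\supset D_n$ be open in $X^2$. We show that $\bigcap_nV_n\neq\emptyset$.

Write $\Pi^2=\prod_{\lambda\in\Lambda}R_\lambda$, where each $R_\lambda$ is $2$ or $\omega$. A \emph{condition} is a restriction of a point of $\Pi^2$ to a finite subset of $\Lambda$. Call a condition \emph{$n$-good} if all points of $X_0^2$ extending it lie in $V_n$. For $p\in P$ put $e_p=(\{p\},(\varphi(p))_{\varphi\in\Omega})\in\Pi$. If $(p,q)\in V_n\cap P^2$, then some finite restriction of $(e_p,e_q)$ is $n$-good, by the definition of the basic sets.

For every $n$ and every condition $r$, fix a maximal family $\rcal(n,r)$ of $n$-good conditions which properly extend $r$ and whose domains pairwise intersect exactly in $\dom r$. There are only countably many conditions with domain in a given countable set. So, closing off in $\omega$ steps, we find a countable $\Lambda_0\subset\Lambda$ with the following property: if $\dom r\subset\Lambda_0$ and $\rcal(n,r)$ is countable, then every member of $\rcal(n,r)$ has its domain in $\Lambda_0$.

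As $|P|>\mathfrak c$, infinitely many points $e_p$ agree on those coordinates in $\Lambda_0$ that belong to the first factor of $\Pi^2$. Hence there is $q\in P$ such that all points $(e_{\hat q(n)},e_q)$ have the same restriction $z$ to $\Lambda_0$. Let $u_n$ be an $n$-good restriction of $(e_{\hat q(n)},e_q)$, and let $r_n$ be the restriction of $u_n$ to $\Lambda_0$. Thus $r_n\subset z$.

We choose $n$-good conditions $v_n$ recursively. If $u_n=r_n$, put $v_n=r_n$. If $u_n\neq r_n$, then $\rcal(n,r_n)$ is uncountable, since otherwise $u_n$ could be added to it. In this case choose $v_n\in\rcal(n,r_n)$ such that $\dom v_n\setminus\dom r_n$ misses the countable set $\Lambda_0\cup\bigcup_{k<n}\dom v_k$. Then $z\cup\bigcup_nv_n$ is a function with countable domain. Assign the value $1$ to all remaining coordinates. The result is a point of $X_0^2$ which belongs to every $V_n$.
\end{proof}

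Put $\I=[0,1]$. For a continuous $u:X\to\I^\omega$, we denote by $u\times u$ the mapping $(x,x')\mapsto(u(x),u(x'))$.

\begin{lemma}\label{lem:functions}
For every $g\in C(X^2)$ there are a continuous mapping $u:X\to\I^\omega$ and a function $h\in C(\I^\omega\times\I^\omega)$ such that $g=h\circ(u\times u)$ on $P^2$.
\end{lemma}
\begin{proof}
For $H\subset P$, call $z,z'\in P^2$ \emph{$H$-equivalent} if, for $i=1,2$, the coordinates $z(i)$ and $z'(i)$ are equal or both lie outside $H$. We claim that for every $\delta>0$ there is a finite $H$ such that $|g(z)-g(z')|\leq\delta$ for all $H$-equivalent $z,z'$.

For $z=(p,q)\in P^2$ choose finite sets $E_z$ and $F_z$ such that $|g-g(z)|<\delta/4$ on $U(p,E_z,F_z)\times U(q,E_z,F_z)$. Two basic sets $U(p,E,F)$ and $U(p',E',F')$ intersect if $p=p'$. They also intersect if $p\notin E'$ and $p'\notin E$: take $s=\{p,p'\}\cup(P\setminus(E\cup E'))$ and $\beta(\varphi)=\max\{\varphi(p),\varphi(p')\}$. Consequently:
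\begin{itemize}
\item[$(\dagger)$] $|g(z)-g(z')|<\delta/2$ provided that, for each $i$, either $z(i)=z'(i)$, or $z(i)\notin E_{z'}$ and $z'(i)\notin E_z$.
\end{itemize}

Suppose the claim fails. Choose recursively $H_n$-equivalent points $z_n,z_n'$ with $|g(z_n)-g(z'_n)|>\delta$, where $H_n$ is the set of coordinates of all points chosen earlier. If one of the sequences $(z_n(i))_n$, $(z_n'(i))_n$ takes a value $p$ infinitely often, then $p\in H_n$ for large $n$, and so $z_n(i)=z'_n(i)=p$ infinitely often. Passing to a subsequence, we may therefore assume that for each $i$ one of the following holds:
\begin{enumerate}
\item[(a)] $z_n(i)=z_n'(i)=p_i$ for all $n$ and a fixed $p_i\in P$;
\item[(b)] both sequences $(z_n(i))_n$ and $(z_n'(i))_n$ are finite-to-one.
\end{enumerate}
Take $w\in P\setminus\bigcup_n(E_{z_n}\cup E_{z'_n})$. Define $z\in P^2$ by $z(i)=p_i$ in case (a) and $z(i)=w$ in case (b). For large $n$, $(\dagger)$ applies to the pair $z_n,z$ and to the pair $z'_n,z$. Then $|g(z_n)-g(z_n')|<\delta$, a contradiction. The claim is proved.

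Let $\{q_k:k\in\omega\}\subset P$ contain the finite sets $H$ obtained for $\delta=1,\frac12,\frac13,\dots$. Let the $k$-th coordinate of $u:X\to\I^\omega$ be the characteristic function of the clopen set $U(q_k,\emptyset,\emptyset)$. On $P$ this is the characteristic function of $\{q_k\}$. By the claim, $g=h_0\circ(u\times u)$ on $P^2$ for a uniformly continuous function $h_0$ on $u(P)^2$. Extend $h_0$ to the closure of $u(P)^2$, and then to $\I^\omega\times\I^\omega$ by the Tietze theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Let $\pi:X^2\to X^*$ collapse the closed set $P^2$ to a point $*$. Give $X^*$ the weakest topology in which a function $v:X^*\to\R$ is continuous whenever $v\circ\pi$ is continuous. Then $X^*$ is Tychonoff, $\pi$ is continuous, and $X^*\setminus\{*\}$ is homeomorphic to $X^2\setminus P^2$. The last space is the union of the open subspaces $X_0\times X$ and $X\times X_0$, each of which is a topological sum of copies of $X$. Hence $X^*\in\Delta$, and therefore
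$$D=\omega\oplus(X\times\omega)\oplus X^*\in\Delta .$$

We have $C_p(D)=\R^\omega\times C_p(X)^\omega\times C_p(X^*)$. By Lemma \ref{lem:Banach}, there is a continuous surjection $G$ of $\R^\omega$ onto the Banach space $C(\I^\omega\times\I^\omega)$. Define $\Gamma:C_p(D)\to C_p(X^2)$ by
$$\Gamma(t,(f_k)_k,v)=G(t)\circ(u\times u)+v\circ\pi,\quad\text{where } u=(\min\{1,|f_k|\})_k .$$
Evaluation is jointly continuous for the norm topology of $C(\I^\omega\times\I^\omega)$, so $\Gamma$ is continuous. Given $g\in C(X^2)$, take $u$ and $h$ from Lemma \ref{lem:functions}. The function $g-h\circ(u\times u)$ vanishes on $P^2$, so it has the form $v\circ\pi$ with $v\in C(X^*)$. Thus $\Gamma$ is onto.

Lemma \ref{lem:opening} now gives an open continuous surjection of $C_p(Z)$ onto $C_p(X^2)$. Here $Z$ is a topological sum of $\Delta$-spaces, so $Z\in\Delta$. By Lemma \ref{lem:square}, the space $Y=X^2$ is not in $\Delta$.
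\end{proof}

\begin{remark}
By Theorem \ref{th:main}, every right inverse of the open surjection just constructed is discontinuous at every point.
\end{remark}

Neither uniform continuity nor openness of a surjection is sufficient by itself for preserving the class $\Delta$. We do not know what happens when they are combined.

\begin{problem}
Let $X\in\Delta$, and let $T:C_p(X)\to C_p(Y)$ be an open uniformly continuous surjection. Is $Y$ a $\Delta$-space?
\end{problem}

\end{document}
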